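\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\begin{document}

\title{Large field limit of a Raman coupled model: optimal preparation of entangled Schr\"odinger cat states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The preparation of entangled Schr\"odinger cat states by a $\Lambda$ atom, Raman coupled to two cavity modes, is analysed with controlled errors when the photon number $N=\bar n+\bar m$ is large. No measurement is made, and the initial atomic state is arbitrary. For free evolution, the smallest error allowed by sharply peaked product states of the modes is found to be asymptotically $\frac34[\pi/(4|\bar n-\bar m|)]^{2/3}$, and states attaining it are given. It is then shown how to pass this limit with ordinary coherent states, which fail under free evolution. Four intervals of constant two-photon detuning reduce the error to order $1/N$, in an effective interaction time that does not grow with $N$. If the intensity dependent Stark shifts are kept, and matched to the ratio of photon numbers, no control is needed. The error is then within a factor of four of a bound that holds for all excitation conserving evolutions of coherent states.
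\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A single atom can put a field of many photons into a superposition of two macroscopically distinct states. In the Jaynes-Cummings model \cite{jc} this requires no measurement. As Gea-Banacloche showed \cite{GB}, a strong field splits into two components in phase space, and halfway to the first revival the atom reaches a pure state that is independent of how it was prepared. Its quantum information is then carried by a Schr\"odinger cat state of the field. The splitting has been observed in a microwave cavity \cite{haroche}.

We consider the two-mode version of this effect in the Raman coupled model \cite{gerry}. Larson and Garraway \cite{LG} found that the atom disentangles at times fixed by the ratio $\kappa=\bar n/\bar m$ of the average photon numbers, and that in a first approximation it leaves the modes in an entangled cat state. They also found an obstacle: the modes become entangled within each component of the cat. For $\bar n=150$ and $\bar m=50$, the mode purity of a component was about $0.60$ for coherent states and $0.96$ for squeezed states, and they concluded that coherent states are too broad. Their analysis left open how small the error can be made, which fields are best, and whether squeezing is unavoidable.

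Related work has not, to our knowledge, answered these questions. A later scheme with two degenerate modes \cite{larson} also relies on linearizing the Rabi frequency, and takes a time growing as $\sqrt N$. At fixed total photon number the model describes a qubit coupled to a large spin, where cat states were studied in \cite{dooley}. For one mode, the purity of the atom has been improved by the choice of field \cite{knight,kennedy}, and fields that rotate a given atomic state without entangling it are known exactly \cite{goldberg}. Cat states can also be made by detecting the atom \cite{larson}, or with classical pulses on the atom and the fields \cite{wang,singh}. Such pulses exchange excitations with the system. They can give very small errors, but they are a resource that we do not use.

We will show that the least error of the scheme in \cite{LG}, over all sharply peaked product states of the modes, is
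\begin{equation}\label{main}
\epsilon_{\min}\sim\frac34\left(\frac{\pi}{4|\bar n-\bar m|}\right)^{2/3}.
\end{equation}
The lower bound assumes nothing further about the shapes or phases of the initial fields. We then show that the obstacle itself can be removed. With a time dependent level shift, unsqueezed coherent states give an error of order $1/N$, which for large $N$ is less than any of these fields can give under free evolution.

Section \ref{sec:model} contains the model, the definition of the error and two tools used throughout. Equation (\ref{main}) is stated precisely and proved in section \ref{sec:large}. In section \ref{sec:coh} we give two schemes for coherent states and show that their order of error is optimal. Section \ref{sec:concl} summarizes the results and their limitations.

\section{The model}
\label{sec:model}

The lower levels $|b\rangle$ and $|a\rangle$ of the atom are coupled to a far detuned upper level by modes one and two. Following \cite{LG} we use the effective Hamiltonian ($\hbar=1$)
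\begin{equation}\label{ham}
H=g\left(a_2^\dagger a_1|a\rangle\langle b|+a_1^\dagger a_2|b\rangle\langle a|\right).
\end{equation}
It conserves the excitation numbers $p=a_1^\dagger a_1+|a\rangle\langle a|$ and $q=a_2^\dagger a_2+|b\rangle\langle b|$. Their joint eigenspaces are the doublets $\{|p-1,q,a\rangle,|p,q-1,b\rangle\}$. (When $pq=0$ we add the missing partner, which is never populated.) Let $X$ and $Z$ be the Pauli matrices in a doublet, and $|\pm\rangle$ the eigenvectors of $X$. With $\tau=gt$ the propagator is
\begin{equation}
U=e^{-i\theta X},\qquad \theta_{pq}=\tau\sqrt{pq}.
\end{equation}

The modes start in a product state $|f,h\rangle=\sum f_nh_m|n,m\rangle$. Its photon distributions are $P_1(n)=|f_n|^2$ and $P_2(m)=|h_m|^2$, taken to vanish for negative arguments, and $\E$ denotes the average over them. In the doublet basis, $|f,h,a\rangle$ and $|f,h,b\rangle$ have the amplitudes
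\begin{equation}
u_{pq}=f_{p-1}h_q,\qquad v_{pq}=f_ph_{q-1}.
\end{equation}
Put $w=(u+v)/2$ and $d=(u-v)/2$. For the atomic states $|\phi_\pm\rangle=(|a\rangle\pm|b\rangle)/\sqrt2$ we have, exactly and for any real function $\theta$ of $p$ and $q$,
\begin{equation}\label{exact}
e^{-i\theta X}|f,h,\phi_\pm\rangle=e^{\mp i\theta}w\,|\pm\rangle+e^{\pm i\theta}d\,|\mp\rangle .
\end{equation}

The process proposed in \cite{LG} takes $|f,h,\phi_\pm\rangle$ to $|A_\pm,B_\pm,\chi\rangle$, with the same atomic state $\chi$ for both signs. We define its error as
\begin{equation}\label{error}
\epsilon=\inf\ \frac12\sum_\pm\big\|\,U|f,h,\phi_\pm\rangle-|A_\pm,B_\pm,\chi\rangle\big\|^2 .
\end{equation}
The infimum is over all unit vectors $\chi$, all orthonormal pairs $A_\pm$ of mode one and all orthonormal pairs $B_\pm$ of mode two. If a target has error $\epsilon$, an atom entering in any state $c_+\phi_++c_-\phi_-$ leaves the field in $c_+|A_+,B_+\rangle+c_-|A_-,B_-\rangle$ with fidelity at least $1-2\epsilon$. A relative phase in the definition of $\phi_\pm$ can be absorbed in $f$.

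It is convenient to let the atom start maximally entangled with a fictitious reference qubit, whose states and inversion $Z'$ are marked by primes. The actual and the target states are then
\begin{equation}
\Psi=\frac1{\sqrt2}\sum_{k=a,b}U|f,h,k\rangle|k\rangle',\qquad
T=\frac1{\sqrt2}\sum_{k=a,b}|G_k\rangle|\chi\rangle|k\rangle',
\end{equation}
where $|G_{a,b}\rangle=(|A_+,B_+\rangle\pm|A_-,B_-\rangle)/\sqrt2$. The quantity minimized in (\ref{error}) is $\|R\|^2$, with $R=\Psi-T$. Under free evolution the four components of $\Psi$, labelled by atom and reference, are
\begin{equation}\label{comp}
\Psi_{aa}=\frac{u\cos\theta}{\sqrt2},\quad
\Psi_{ba}=\frac{-iu\sin\theta}{\sqrt2},\quad
\Psi_{ab}=\frac{-iv\sin\theta}{\sqrt2},\quad
\Psi_{bb}=\frac{v\cos\theta}{\sqrt2}.
\end{equation}
Each component of $T$, viewed as a matrix with indices $p$ and $q$, has rank at most two.

Our first tool is a conservation law argument of the Wigner-Araki-Yanase type \cite{way}. For any unitary $U$ that conserves $p$ and $q$, and any bounded real function $\zeta$,
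\begin{equation}\label{cons}
\langle\zeta(p)Z'\rangle_\Psi=\tfrac12\E[\zeta(n+1)-\zeta(n)],\qquad
\langle\zeta(q)Z'\rangle_\Psi=-\tfrac12\E[\zeta(m+1)-\zeta(m)].
\end{equation}
Both expectation values vanish in $T$. Indeed, $Z'$ exchanges $\phi_+$ and $\phi_-$, so every term contains an overlap of $B_+$ with $B_-$ in the first case, and of $A_+$ with $A_-$ in the second. An observable of norm one has expectation values in $\Psi$ and $T$ that differ by at most $2\|R\|$. Summing by parts in (\ref{cons}) and optimizing over $|\zeta|\le1$, we get
\begin{equation}\label{tv}
2\max_nP_i(n)\le\sum_n|P_i(n)-P_i(n-1)|\le4\|R\|,\qquad i=1,2 .
\end{equation}
A small error thus requires both photon distributions to vary slowly.

The second tool is summation by parts for oscillating sums. For summable $W_n$ and real $\vartheta_n$ and $\alpha$,
\begin{equation}\label{avg}
(e^{2i\alpha}-1)\sum_nW_ne^{2i\vartheta_n}=\sum_n(W_{n-1}-W_n)e^{2i\vartheta_n}+\rho,\qquad
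|\rho|\le\sum_n|W_n|\,\big|e^{2i(\vartheta_{n+1}-\vartheta_n)}-e^{2i\alpha}\big| .
\end{equation}
Hence $e^{2i\vartheta}$ averages to zero against a slowly varying weight, provided that the increments of $\vartheta$ are close to $\alpha$ and $\sin\alpha\ne0$.

\section{Free evolution for large initial fields}
\label{sec:large}

We let $N=\bar n+\bar m\to\infty$ at a fixed ratio $\kappa=\bar n/\bar m$, while $\tau$ tends to a finite limit. The initial fields are called \emph{peaked} if $n/\bar n\to1$ and $m/\bar m\to1$ in probability. The increments of $\theta$ in $p$ and $q$ then tend in probability to
\begin{equation}
\alpha=\frac{\tau}{2\sqrt\kappa},\qquad\beta=\frac{\tau\sqrt\kappa}{2},
\end{equation}
evaluated at the limiting time. Constants in error terms may depend on $\kappa$ and on this time.

\subsection{Atom-field disentanglement}
\label{sec:dis}

Suppose that the fields are peaked and that $\epsilon\to0$. By (\ref{comp}), the vectors $f_nh_m\cos\theta_{n+1,m}$ and $f_nh_m\cos\theta_{n,m+1}$ approach $\chi_aG_a$ and $\chi_bG_b$. They therefore become orthogonal, and their squared norms add up to one in the limit. With $\Sigma=\theta_{n+1,m}+\theta_{n,m+1}$, these two facts read
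\begin{equation}
\cos(\beta-\alpha)+\E\cos\Sigma\to0,\qquad \cos(\beta-\alpha)\,\E\cos\Sigma\to0 .
\end{equation}
It follows that $\cos(\beta-\alpha)=0$. So $\kappa\ne1$, and the limiting time is one of
\begin{equation}\label{times}
\tau_j=(2j+1)\frac{\pi\sqrt\kappa}{|\kappa-1|},\qquad j=0,1,2,\dots
\end{equation}
These are the disentanglement times of \cite{LG}, and we see that no peaked field has any others.

The two components of the cat predicted in \cite{LG} are separated by the angles $2\alpha$ in mode one and $2\beta$ in mode two. We call $\tau_j$ \emph{regular} if $\sin\alpha\sin\beta\ne0$, that is, if $(2j+1)/(\kappa-1)$ is not an integer. Otherwise the components coincide in one mode, and the predicted state is not entangled. Only regular times are considered below. For $\kappa=3$, and for every irrational $\kappa$, all the times (\ref{times}) are regular.

An entangled cat is obtained whenever the phase is a sum $\theta^0=\theta_1(p)+\theta_2(q)$ with the right slopes. Assume that
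\begin{equation}\label{slopes}
\theta_1(p+1)-\theta_1(p)=\alpha+O\!\left(\frac{|p-\bar n|+1}{N}\right),\qquad
\theta_2(q+1)-\theta_2(q)=\beta+O\!\left(\frac{|q-\bar m|+1}{N}\right)
\end{equation}
for $|p-\bar n|<\bar n/2$ and $|q-\bar m|<\bar m/2$, where $\alpha$ and $\beta$ belong to a regular time. Let the photon distributions be Gaussian with widths $\sigma$ of order $N^{1/3}$, or Poissonian, with $\sigma$ of order $N^{1/2}$. The weight outside the stated range is then smaller than any power of $1/N$. Define
\begin{equation}\label{branches}
A_\pm(n)=e^{\mp i\theta_1(n+1)}f_n,\qquad B_\pm(m)=e^{\mp i\theta_2(m)}h_m,\qquad
|\chi\rangle=\frac{|a\rangle+e^{-i(\beta-\alpha)}|b\rangle}{\sqrt2}.
\end{equation}
The $a$ component of $e^{\mp i\theta^0}|f,h,\phi_\pm\rangle$ is exactly $A_\pm B_\pm/\sqrt2$. By (\ref{slopes}), its $b$ component is $\pm e^{\mp i(\beta-\alpha)}A_\pm B_\pm/\sqrt2+O(\sigma/N)$. The prefactor is the same for both signs because $\cos(\beta-\alpha)=0$, and so
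\begin{equation}\label{additive}
e^{\mp i\theta^0}|f,h,\phi_\pm\rangle=|A_\pm,B_\pm,\chi\rangle+O(\sigma^{-2}+\sigma/N).
\end{equation}
The term $\sigma^{-2}$ allows for orthonormalization. The absolute second differences of $P_i$ sum to $O(\sigma^{-2})$, so two applications of (\ref{avg}) bound $\langle A_+|A_-\rangle$ and $\langle B_+|B_-\rangle$ by $O(\sigma^{-2}+\sigma/N)$. The Gram-Schmidt procedure changes the vectors by the same order. For positive $f$ and $h$ the mean fields of $A_\pm$ and $B_\pm$ are asymptotically $\sqrt{\bar n}\,e^{\mp i\alpha}$ and $\sqrt{\bar m}\,e^{\mp i\beta}$, so the components are macroscopically distinct in both modes.

\subsection{Optimal field states}
\label{sec:upper}

The phase of the free evolution is not a sum. For any centre $(n_0,m_0)$ we have $\theta=\theta^0+\varphi$, where
\begin{equation}\label{split}
\theta^0=\tau\left(\sqrt{pm_0}+\sqrt{n_0q}-\sqrt{n_0m_0}\right),\qquad
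\varphi=\tau(\sqrt p-\sqrt{n_0})(\sqrt q-\sqrt{m_0}).
\end{equation}
Take $\tau=\tau_j$ and the centre $(\bar n,\bar m)$. Then $\theta^0$ obeys (\ref{slopes}), and to leading order $\varphi=\lambda(p-\bar n)(q-\bar m)$ with
\begin{equation}
\lambda=\frac{\tau_j}{4\sqrt{\bar n\bar m}}=\frac{(2j+1)\pi}{4|\bar n-\bar m|}.
\end{equation}

For coherent states with positive amplitudes $\|d\|\to0$, but $\varphi$ remains of order one. The mode purity of a component is the average of $\cos[\tau(\sqrt p-\sqrt{p'})(\sqrt q-\sqrt{q'})]$ over independent copies of the photon numbers. Both differences become normal variables of variance $1/2$, so the purity tends to $(1+\tau^2/4)^{-1/2}$. For $\kappa=3$ and $j=0$ this is $0.59$, close to the numerical value in \cite{LG}. Adding photons does not help.

Now take $f_n\propto e^{-(n-\bar n)^2/4V}$ and $h_m\propto e^{-(m-\bar m)^2/4V}$, with a variance $V$ of order $N^{2/3}$. From (\ref{exact}),
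\begin{equation}\label{twoterms}
\big\|(U-e^{\mp i\theta^0})|f,h,\phi_\pm\rangle\big\|^2
=\sum_{p,q}4|w|^2\sin^2\frac\varphi2+\sum_{p,q}2|d|^2\left[1-\cos(2\theta^0+\varphi)\right].
\end{equation}
The first sum is asymptotically $\lambda^2V^2$. In the second, $d=f_ph_q[(p-\bar n)-(q-\bar m)]/4V$ up to a vector of norm $O(1/V)$, which gives $\|d\|^2\sim1/(8V)$. The cosine contributes $o(1/V)$: the phase $\varphi$ is of order $N^{-1/3}$, and $\cos2\theta^0$ averages out by (\ref{avg}). The total is asymptotically $\lambda^2V^2+1/(4V)$, which is smallest for
\begin{equation}\label{vopt}
V=\tfrac12\lambda^{-2/3}.
\end{equation}
The remainder in (\ref{additive}) has norm $O(N^{-2/3})$ and is negligible. We obtain the first half of the following result.

\emph{At a regular time $\tau_j$, Gaussian amplitudes with the variance (\ref{vopt}) give $\epsilon\le(\frac34+o(1))\lambda^{2/3}$. Conversely, every sequence of peaked product states, with $\tau\to\tau_j$, obeys}
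\begin{equation}\label{lower}
\liminf_{N\to\infty}\ \lambda^{-2/3}\epsilon\ \ge\ \tfrac34 .
\end{equation}
For $j=0$ this is equation (\ref{main}).

\subsection{Lower bound on the error}
\label{sec:lower}

The calculation above does not prove (\ref{lower}), since neither the initial amplitudes nor the target need have the form that we chose. Put $L=\lambda^{-1/3}$, which is of order $N^{1/3}$. If (\ref{lower}) were false, there would be a subsequence and targets with
\begin{equation}
L^2\|R\|^2\to\ell<\tfrac34,
\end{equation}
and we may assume that $\|R\|\le1/L$. We first show that the photon distributions have widths of order $L$. We then bound the projections of $R$ on three orthogonal vectors.

\emph{Width of the distributions.} On the support of $P_1P_2$, the matrix $M_{nm}=\chi_aG_a(n,m)/(f_nh_m)$ has rank at most two. By (\ref{comp}),
\begin{equation}\label{rank2}
\E\,|\cos\theta_{n+1,m}-M_{nm}|^2\le2/L^2 .
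\end{equation}
Fix a small $\eta>0$ and let $k=\lfloor\eta L\rfloor$. Give the triples $(n,n',m)$ the weight
\begin{equation}
\min\{P_1(n),P_1(n+1)\}\;P_1(n')\;\min_{0\le s<k}P_2(m+s).
\end{equation}
This is at most $P_1(n)P_1(n')P_2(m)$, and by (\ref{tv}) its total is at least $1-4\eta-o(1)$. Consider the rows $n$, $n+1$ and $n'$, restricted to the columns $m+s$ with $0\le s<k$, and use the root mean square norm in $s$. By (\ref{rank2}), the squared errors of the three rows have a weighted sum of at most $6/L^2$. Markov's inequality then shows that, with probability at least $1-5\eta-o(1)$, each of the three rows of $M$ is within $O(1/L)$ of the corresponding row of $\cos\theta$. Here the constants depend on $\eta$. Since the fields are peaked, we may also take $n,n'=\bar n+o(N)$ and $m=\bar m+o(N)$.

As $k^2/N=O(1/L)$, Taylor's formula gives the three rows, up to $O(1/L)$, as
\begin{equation}
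\cos(\vartheta+bs),\qquad\cos(\vartheta+\tilde\alpha+bs),\qquad z_s=\cos(\vartheta'+b's).
\end{equation}
Here $\tilde\alpha\to\alpha$, while $b=\frac\tau2\sqrt{(n+1)/m}$ and $b'=\frac\tau2\sqrt{(n'+1)/m}$ both tend to $\beta$. The Gram determinant of the first two rows tends to $\frac14\sin^2\alpha>0$. The third row of $M$ is therefore a combination of the first two, with bounded coefficients. It follows that $z_s$ is within $O(1/L)$ of a combination of $e^{ibs}$ and $e^{-ibs}$.

For any such combination the left-hand side of the identity
\begin{equation}
z_{s+l}+z_{s-l}-2z_s\cos lb=2(\cos lb'-\cos lb)\,z_s
\end{equation}
would vanish. Take $l\le k/3$ and let $s$ run over the middle third of its range, where the mean square of $z_s$ tends to $1/2$. We find
\begin{equation}\label{freq}
\left|\sin\frac{l(b+b')}2\,\sin\frac{l(b-b')}2\right|=O(1/L).
\end{equation}
Let $l_0=\lfloor\min\{k/3,1/|b-b'|\}\rfloor$, which tends to infinity. For at least one of $l=l_0$ and $l=l_0-1$, the first sine in (\ref{freq}) has modulus at least $\frac12|\sin\beta|-o(1)$. Hence $l_0|b-b'|=O(1/L)$. This forces $l_0=\lfloor k/3\rfloor$ and $|b-b'|=O(L^{-2})$, so that $|n-n'|=O(N/L^2)=O(L)$.

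Since $\eta$ was arbitrary, $(n-n')/L$ is bounded in probability. So is $(n-n_0)/L$, where $n_0$ is a median of $P_1$. The same argument applies to mode two, with a median $m_0$. Along a further subsequence the variables
\begin{equation}
x=(p-n_0)/L,\qquad y=(q-m_0)/L
\end{equation}
thus converge in distribution to independent limits, both in $\Psi$ and in $T$. We denote the limiting averages by $\E_1$ and $\E_2$. The limits have no point masses, because $P_i\le2/L$ by (\ref{tv}).

\emph{Error from narrow distributions.} Let $\zeta_1(x)$ and $\zeta_2(y)$ be smooth real functions of compact support, with $\E_i\zeta_i=0$ and $\E_i\zeta_i^2>0$. Let $\omega_0$ be a smooth cutoff of compact support, with $0\le\omega_0\le1$ and $\omega_0=1$ near the origin. Put $\omega=\omega_0((p-n_0)/\sqrt N)\,\omega_0((q-m_0)/\sqrt N)$. Then $\omega\to1$ in probability, and its increments are $o(1/L)$. We use the bounded observables
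\begin{equation}
O_1=\zeta_1(x)(Z'-\omega Z),\qquad O_2=-\zeta_2(y)(Z'-\omega Z).
\end{equation}
By (\ref{cons}), the term containing $Z'$ has the expectation value $\E_i\zeta_i'/2L+o(1/L)$ in $\Psi$, and zero in $T$.

For the term containing $Z$, equation (\ref{comp}) gives, for any bounded $F(p,q)$,
\begin{gather}
\langle FZ\rangle_\Psi=\tfrac12\sum_{p,q}F\cos2\theta\,(|u|^2-|v|^2),\label{inv}\\
|u|^2-|v|^2=[P_1(p-1)-P_1(p)]P_2(q)+P_1(p)[P_2(q)-P_2(q-1)].\label{uv}
\end{gather}
Take $F=\zeta_1\omega$. In the first term of (\ref{uv}) we sum over $q$ first. By (\ref{avg}) and (\ref{tv}), $\sum_qP_2F\cos2\theta\to0$ uniformly in $p$, and the sum over $p$ then supplies a factor of at most $4/L$. The second term is treated in the opposite order. Thus $\langle FZ\rangle_\Psi=o(1/L)$.

In $T$ the atom is uncorrelated with the field, so $\langle FZ\rangle_T$ is the average, over the photon distribution of $T$, of
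\begin{equation}
|\chi_a|^2F(n+1,m)-|\chi_b|^2F(n,m+1)=\langle Z\rangle_T\,F+|\chi_a|^2\omega\,\zeta_1'/L+o(1/L).
\end{equation}
Equation (\ref{inv}) with $F=1$ gives $\langle Z\rangle_\Psi=O(1/L)$. Hence $\langle Z\rangle_T=O(1/L)$ and $|\chi_a|^2\to1/2$. The average of $\zeta_1\omega$ tends to $\E_1\zeta_1=0$, and we are left with $\langle FZ\rangle_T=\E_1\zeta_1'/2L+o(1/L)$. The calculation for $O_2$ is the same, and altogether
\begin{equation}
\langle O_i\rangle_\Psi-\langle O_i\rangle_T=\E_i\zeta_i'/L+o(1/L).
\end{equation}
With $Y_i=O_i\Psi$, the left-hand side equals $2\,\mathrm{Re}\langle Y_i|R\rangle+O(L^{-2})$. Moreover $\|Y_i\|^2=2\sum\zeta_i^2\sin^2\theta\,(|u|^2+|v|^2)+o(1)$, and $\sin^2\theta$ averages to $1/2$ by (\ref{avg}). Therefore
\begin{equation}\label{y12}
L\,\mathrm{Re}\langle Y_i|R\rangle\to\tfrac12\E_i\zeta_i',\qquad\|Y_i\|^2\to2\,\E_i\zeta_i^2,\qquad i=1,2 .
\end{equation}

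\emph{Error from broad distributions.} The third vector is $Y_3=-i\zeta_1\zeta_2X\Psi$. In this step we restrict all vectors to a fixed box in $x$ and $y$, which contains the support of $\zeta_1\zeta_2$ and has positive limiting probability. The restriction does not increase the rank of any component. We use (\ref{split}) with the medians as centre, so that $\varphi=xy/L+o(1/L)$ on the box. Let $\Psi^0=e^{i\varphi X}\Psi$, which is given by (\ref{comp}) with $\theta^0$ in place of $\theta$. Then $\Psi-\Psi^0=-i\varphi X\Psi+O(L^{-2})$, and
\begin{equation}\label{y3a}
L\langle Y_3|\Psi-\Psi^0\rangle\to\E_1[x\zeta_1]\;\E_2[y\zeta_2].
\end{equation}

We must check that no choice of target can cancel this term. Take one of the four components $M^0$ of $\Psi^0$. Since $\theta^0=\theta_1(p)+\theta_2(q)$, it is a constant multiple of $f_+\otimes h_+\pm f_-\otimes h_-$. Here $f_\pm=e^{\pm i\theta_1}f$ and $h_\pm=e^{\pm i\theta_2}h$, restricted to the box, with the index of $f$ or of $h$ shifted by one. Equations (\ref{avg}) and (\ref{tv}), together with $\E_1\zeta_1=0$, give
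\begin{equation}
\langle f_+|f_-\rangle\to0,\qquad\langle f_\pm|\zeta_1f_\mp\rangle\to0,\qquad\langle f_\pm|\zeta_1f_\pm\rangle\to0,
\end{equation}
and similarly for $h_\pm$. So $M^0$ has rank two, and its nonzero singular values stay away from zero.

Write matrices in $2\times2$ block form with respect to the column and row spaces of $M^0$ and their orthogonal complements. The corresponding component of $Y_3$ is within $o(1)$ of a combination of $\zeta_1f_\pm\otimes\zeta_2h_\pm$. Up to $o(1)$ it therefore lies in the block $22$. The corresponding component $\tilde M$ of $T$ has rank at most two and is within $O(1/L)$ of $M^0$. Its block $11$ has a bounded inverse, and its Schur complement must vanish:
\begin{equation}
\tilde M_{22}=\tilde M_{21}\tilde M_{11}^{-1}\tilde M_{12}=O(L^{-2}).
\end{equation}
Summing over the four components, we obtain $\langle Y_3|T-\Psi^0\rangle=o(1/L)$. With (\ref{y3a}) this gives
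\begin{equation}\label{y3}
L\,\mathrm{Re}\langle Y_3|R\rangle\to\E_1[x\zeta_1]\;\E_2[y\zeta_2],\qquad\|Y_3\|^2\to\E_1\zeta_1^2\;\E_2\zeta_2^2 .
\end{equation}

\emph{Adding the errors.} The three vectors become orthogonal. As in (\ref{y12}), $\langle Y_1|Y_2\rangle\to-2\,\E_1\zeta_1\,\E_2\zeta_2=0$. From (\ref{comp}), $\langle Y_1|Y_3\rangle=\frac12\sum\zeta_1^2\zeta_2\sin2\theta\,(|u|^2-|v|^2)+o(1)$, which tends to zero by (\ref{uv}) and (\ref{tv}), and likewise for $Y_2$. Bessel's inequality, with (\ref{y12}) and (\ref{y3}), now yields
\begin{equation}\label{bessel}
\ell\ \ge\ \frac{(\E_1\zeta_1')^2}{8\,\E_1\zeta_1^2}+\frac{(\E_2\zeta_2')^2}{8\,\E_2\zeta_2^2}
+\frac{(\E_1[x\zeta_1])^2}{\E_1\zeta_1^2}\,\frac{(\E_2[y\zeta_2])^2}{\E_2\zeta_2^2}.
\end{equation}
Choose $\zeta_1=(x-c)\,\omega_0(x/K)$, with $c$ fixed by $\E_1\zeta_1=0$, and similarly for $\zeta_2$. The first factor of the last term is at least $\E_1[(x-c)^2\omega_0(x/K)]$, which tends to the variance $V_1$ of $x$ as $K\to\infty$. The same holds for the second factor and the variance $V_2$ of $y$. Both variances are positive, so (\ref{bessel}) shows that both are finite. Letting $K\to\infty$, and using the inequality of arithmetic and geometric means, we arrive at
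\begin{equation}
\ell\ \ge\ \frac1{8V_1}+\frac1{8V_2}+V_1V_2\ \ge\ \frac34 .
\end{equation}
This contradicts $\ell<3/4$ and proves (\ref{lower}).

\section{Entangled Schr\"odinger cat states from coherent fields}
\label{sec:coh}

The bound (\ref{lower}) arises because the cross phase $\varphi$ penalizes broad distributions. In this section we remove $\varphi$ in two different ways. The modes start in coherent states with the amplitudes $\nu=\sqrt{\bar n}$ and $\mu=\sqrt{\bar m}$. The first disentanglement time $\tau_0$ is assumed to be regular, and $\alpha$ and $\beta$ refer to it. For these states
\begin{equation}\label{cohuv}
u_{pq}=f_ph_q\sqrt{p/\bar n},\qquad v_{pq}=f_ph_q\sqrt{q/\bar m},
\end{equation}
so that $\|d\|=O(N^{-1/2})$.

\subsection{A detuning echo}

Suppose that the splitting of the two lower levels can be shifted, for example by an applied electric field. The Hamiltonian becomes $g[\sqrt{pq}\,X+\delta(\tau)Z]$, which still conserves $p$ and $q$. Short level shifts have been used to reverse the Jaynes-Cummings evolution \cite{echo}. A complete reversal would undo the cat, so we design a sequence that cancels only the cross phase.

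Write $\sqrt{pq}=\Omega e^s$, where
\begin{equation}
\Omega=\sqrt{\bar n\bar m},\qquad s=\tfrac12\ln(p/\bar n)+\tfrac12\ln(q/\bar m).
\end{equation}
A phase that is linear in $s$ is a sum of a function of $p$ and a function of $q$, as required in section \ref{sec:dis}. We apply the following four intervals in turn:
\begin{equation}\label{sequence}
\begin{array}{c|cccc}
\delta & 0 & -\sqrt3\,\Omega & +\sqrt3\,\Omega & -\sqrt3\,\Omega\\ \hline
\text{duration} & \ 7\tau_0/3\ & \ \pi/(4\Omega)\ & \ 8\tau_0/3\ & \ \pi/(4\Omega)
\end{array}
\end{equation}
Let $X_\pm=(X\pm\sqrt3Z)/2$, and consider $|p-\bar n|<\bar n/2$, $|q-\bar m|<\bar m/2$. The second and fourth intervals each give $e^{-i\pi X_-/2}+O(s)=-iX_-+O(s)$. The third gives $e^{-i\Theta X_+}+O(s)$, with the exact angle $\Theta=\frac83\tau_0\Omega\sqrt{3+e^{2s}}$. This last error is uniform in $\Theta$, because only the axis of rotation has been approximated. Since $X_-X_+X_-=-X$, the whole propagator is
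\begin{equation}
U=-e^{-i\Phi X}+O(s),\qquad\Phi=\tau_0\Omega\left(\tfrac73e^s-\tfrac83\sqrt{3+e^{2s}}\right).
\end{equation}
Now $\sqrt{3+e^{2s}}=2+\frac12s+\frac7{16}s^2+O(s^3)$, so the quadratic terms cancel:
\begin{equation}
\Phi=\theta^0+O(N|s|^3),\qquad\theta^0=\tau_0\Omega\,(s-3).
\end{equation}
The phase $\theta^0$ obeys (\ref{slopes}), since $\tau_0\Omega/2\bar n=\alpha$ and $\tau_0\Omega/2\bar m=\beta$.

For Poisson distributions, the root mean square values of $s$ and of $Ns^3$ in the stated range are $O(N^{-1/2})$, and the weight outside it is exponentially small. Using (\ref{exact}), the bound on $\|d\|$ and (\ref{additive}), we find
\begin{equation}\label{echoresult}
U|\nu,\mu,\phi_\pm\rangle=-|A_\pm,B_\pm,\chi\rangle+O(N^{-1/2}).
\end{equation}
\emph{Thus the sequence (\ref{sequence}) turns coherent states into an entangled cat state with $\epsilon=O(1/N)$, in the total time $gt=5\tau_0+\pi/(2\Omega)$.} The components (\ref{branches}) are coherent states with a logarithmic phase shear. The level shifts are of the order of the Raman Rabi frequency, and hence small compared with the detuning of the upper level.

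\subsection{Matched Stark shifts}

The elimination of the upper level $|c\rangle$ also produces intensity dependent Stark shifts \cite{bose}, which are not included in (\ref{ham}). With the same overall sign convention they give
\begin{equation}\label{stark}
H_S=H+g\left(\gamma\,a_2^\dagger a_2|a\rangle\langle a|+\gamma^{-1}a_1^\dagger a_1|b\rangle\langle b|\right),
\end{equation}
where $\gamma=g_{ac}/g_{bc}$ is the ratio of the dipole couplings. In each doublet the eigenvalues are $0$ and $g(\gamma q+p/\gamma)$. Spectra of this kind, linear in the photon numbers, are familiar from two-photon models \cite{phoenix,zaheer}, and so are dark states of a $\Lambda$ atom in quantized fields \cite{agarwal}. We combine the two by choosing
\begin{equation}\label{match}
\bar n/\bar m=\gamma^2\ne1 .
\end{equation}

The zero mode of a doublet is then proportional to $(\sqrt{p/\bar n},-\sqrt{q/\bar m})$. Let $\Pi$ project on the zero modes. At the time $\tau_0$,
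\begin{equation}
U=e^{-2i(\alpha p+\beta q)}+\left(1-e^{-2i(\alpha p+\beta q)}\right)\Pi .
\end{equation}
By (\ref{cohuv}), the state $|\nu,\mu,\phi_-\rangle$ is exactly dark. Acting on $|\nu,\mu,\phi_+\rangle$, the first term of $U$ rotates both fields. It also turns $\phi_+$ into $e^{-2i\alpha}\phi_-$, because $2(\beta-\alpha)=\pm\pi$. Hence
\begin{equation}\label{ecs}
\begin{split}
U|\nu,\mu,\phi_-\rangle&=|\nu,\mu,\phi_-\rangle,\\
U|\nu,\mu,\phi_+\rangle&=e^{-2i\alpha}|\nu e^{-2i\alpha},\mu e^{-2i\beta},\phi_-\rangle+|r\rangle .
\end{split}
\end{equation}
The remainder follows from projecting (\ref{cohuv}) on the zero modes:
\begin{equation}
\langle r|r\rangle=\E\left[4\sin^2(\alpha n+\beta m)\,\frac{(n/\bar n-m/\bar m)^2}{2(n/\bar n+m/\bar m)}\right]\sim\frac12\left(\frac1{\bar n}+\frac1{\bar m}\right).
\end{equation}
Here the term $n=m=0$ is zero, and the squared sine has been averaged with (\ref{avg}). The overlaps between the two coherent states of each mode in (\ref{ecs}) are exponentially small. \emph{Under the condition (\ref{match}), free evolution with $H_S$ therefore gives an entangled cat with undistorted coherent components, and}
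\begin{equation}\label{starkresult}
\epsilon\le\frac{1+o(1)}4\left(\frac1{\bar n}+\frac1{\bar m}\right).
\end{equation}

\subsection{The limit for coherent fields}

Finally, let $U$ be any unitary that conserves $p$ and $q$. We may assume that $\|R\|^2=O(1/N)$, since otherwise the bound below holds trivially. The variables $x=(p-\bar n)/\sqrt N$ and $y=(q-\bar m)/\sqrt N$ become independent and normal, with variances $V_1=\bar n/N$ and $V_2=\bar m/N$. Take $O=[\zeta_1(x)-\zeta_2(y)]Z'$, with $\zeta_i$ odd, smooth and compactly supported. Since $\langle O\rangle_T=0$, we have $|\langle O\rangle_\Psi|\le2\|O\Psi\|\,\|R\|+O(1/N)$. Equation (\ref{cons}) then gives
\begin{equation}
\liminf N\|R\|^2\ge\frac{(\E_1\zeta_1'+\E_2\zeta_2')^2}{16\,(\E_1\zeta_1^2+\E_2\zeta_2^2)},
\end{equation}
with averages over the normal limits. Letting $\zeta_1\to x/V_1$ and $\zeta_2\to y/V_2$, we obtain
\begin{equation}\label{cohlower}
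\epsilon\ge\frac{1-o(1)}{16}\left(\frac1{\bar n}+\frac1{\bar m}\right).
\end{equation}
Both schemes thus have the best order of error that is possible for coherent states, and (\ref{starkresult}) is within a factor of four of the bound.

\section{Conclusion}
\label{sec:concl}

We have determined how well a Raman coupled atom can transfer its state to an entangled Schr\"odinger cat state of two large fields. Under free evolution with the Hamiltonian (\ref{ham}) two errors compete. Narrow photon distributions record the exchange of a single photon, while broad ones entangle the modes within each component. The best compromise has a photon number variance of $0.59\,|\bar n-\bar m|^{2/3}$ and an error of $0.64\,|\bar n-\bar m|^{-2/3}$, and no peaked product state does better.

We have also shown that squeezing can be avoided. A sequence of four level shifts, or Stark shifts matched to the ratio of photon numbers, brings the error for coherent states from a constant down to the optimal order $1/N$.

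The results are asymptotic in $N$ and concern the lossless effective Hamiltonians. The bound (\ref{lower}) applies to bounded interaction times, to regular disentanglement times and to schemes that work for every initial atomic state. It does not cover initially entangled modes. Neither (\ref{lower}) nor (\ref{cohlower}) covers measurements or classical driving. In a real atom the detuning of the upper level must also be large compared with the one-photon Rabi frequencies, which lowers $g$ as $N$ grows. Balancing the errors found here against cavity decay would fix the best photon number for an experiment.

\end{document}
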